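\documentclass[amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}
\usepackage[T1]{fontenc}
\newcommand{\um}{\,\mu\mathrm{m}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Suppressing the surface-spin absorption of NbTiN planar resonators using wide striplines in a transverse in-plane field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superconducting resonators used for spin resonance must keep a high quality factor while the magnetic field is swept. In NbTiN resonators, hard-mask fabrication and annealing leave one absorption line, at $g=1.85$, which is attributed to spins on the film surface and limits the quality factor to about $2\times10^5$. Here, we show analytically, within the London--Pearl model, how to suppress this line without changing the film. When the static field lies across the current, the loss of a straight line becomes an edge effect, given by $1/\pi$ times a logarithmic derivative of its inductance. For a Pearl length of $3\um$, we prove that a 1-mm-wide stripline then absorbs at least 30 times less than a pair of $10\um$ ribbons aligned with the field. The factor is at least 14 if the stripline is slotted into wires narrower than these ribbons. Scaled to the reported line, this predicts spin-limited quality factors above $6\times10^6$ and $2.8\times10^6$. We also prove that no arrangement of parallel strips of the same overall width can do better by more than a squared logarithm.
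\end{abstract}

\maketitle

Hybrid quantum circuits\cite{clerk} and electron spin resonance (ESR) detectors\cite{wang} rely on superconducting resonators placed in a magnetic field. Thin films with narrow features avoid most vortex losses, and can hold internal quality factors near $10^5$ up to tesla fields\cite{samkharadze,kroll,borisov}. These devices, like more recent ones\cite{roy}, still show a dip when spurious spins come into resonance. Some of the spins are adsorbates that can be removed by heating\cite{degraaf}. For NbTiN on sapphire, Bahr and coworkers\cite{bahr} combined annealing with an aluminum etch mask and removed every line in the range 0--0.3~T but one. They attributed the remaining line, at $g=1.85$, to the NbTiN surface. It grows under the very annealing that removes the others, and alone limits the quality factor to $Q_{\rm s}\sim2\times10^5$. Here, we determine how the loss from such spins depends on the resonator, and give a single-layer geometry that lowers it by more than an order of magnitude. The work is analytical, and we report no measurement or simulation.

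Several ingredients are known. Wider wires couple less to surface spins, as established for flux noise\cite{bialczak,braumuller}. The selection rules in a planar resonator depend on the angle between the current and the static field\cite{wisby}. Closest to this work, LaForest and de Sousa\cite{laforest} showed that polarized spins contribute to flux noise only through the wire field transverse to their polarization. They proposed rotating the applied field to map this coupling, and noted that no uniform polarization cancels it. What is needed for a design is the size of this remainder. The perfectly conducting sheet used in Ref.~\onlinecite{bahr} cannot provide it, since its surface integral is zero in one orientation and diverges at the edges in the other. The edge current of a real thin film was found by Dorsey\cite{dorsey}, and its effect on coplanar lines was studied by Clem\cite{clem}. Relating a surface loss to a displacement of the conductor goes back to Wheeler\cite{wheeler}, and was recently done for the dielectric loss of thin films with a calibrated cutoff length\cite{yaker}. The magnetic rule found below needs no cutoff, and we complement it with bounds valid at finite dimensions.

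We describe the film as a vortex-free sheet of thickness $d$ much smaller than the penetration depth $\lambda$, with Pearl length\cite{pearl} $\Lambda=2\lambda^2/d$. The microwave field is quasi-static. As in Ref.~\onlinecite{bahr}, the spins are uniformly distributed, weakly coupled, and respond only to the component $\bm B_\perp$ of the microwave field orthogonal to the in-plane static field $\bm B_0$. Spins on a surface $\Sigma$ then cause a loss
\begin{equation}
\frac1{Q_{\rm s}(B_0)}=\mathcal S(B_0)\,\eta,\qquad
\eta=\frac{\int_\Sigma|\bm B_\perp|^2\,d\Sigma}{\mu_0LI^2},
\label{eq:eta}
\end{equation}
where $LI^2/2$ is the inductive energy, kinetic part included. The spectrum $\mathcal S$ depends only on the spins and on the resonator frequency. The geometry enters through $\eta$, a participation ratio per unit layer thickness. Dividing $\eta$ by some factor thus divides the whole absorption line by that factor, whatever the density and line shape of the spins.

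We first consider a film of any shape carrying a divergence-free sheet current $\bm K$. Let $\alpha$ be its kinetic inductance fraction. The participations of the two faces of the superconductor and of the free substrate surface obey the sum rule
\begin{equation}
\eta_{\rm sc}=(c+\nu)\frac{\alpha}{\Lambda},\qquad
\eta_{\rm f}=\frac{1-\nu}{2}\,\frac{\alpha}{\Lambda}.
\label{eq:sum}
\end{equation}
Here $c$ is the fraction of $\int|\bm K|^2$ carried by the current component along $\bm B_0$, and $\nu<1$ is the fraction of $\int B_z^2$, taken over the film plane, that falls on the metal. This result and the following ones are proved in the appendixes.

For a straight line at an angle $\theta$ to the field, $c=\cos^2\theta$. Turning the field from $\theta=0$ to $\theta=\pi/2$ multiplies the absorption by $\nu/(1+\nu)<1/2$ for spins on the film faces. The factor is exactly $1/2$ for spins in the bulk of the substrate, and $1$ for spins on its free surface. Isotropic spins can therefore be located with a single straight resonator and no simulation.

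We next turn to the loss $\eta_\perp=\nu\alpha/\Lambda$ that remains at $\theta=\pi/2$. Consider any finite set of parallel strips whose currents sum to zero, with all widths and gaps at least $2r$, where $r\ge\Lambda$. Then
\begin{equation}
\eta_\perp=\frac1\pi\,\frac{\partial\ln L}{\partial n}
\left[1+O\!\left(\sqrt{\Lambda/r}\right)\right],
\label{eq:edge}
\end{equation}
where $\partial/\partial n$ moves every edge into the metal at fixed strip currents, and the constant in the error term is universal. The remainder thus has a finite, nonzero limit as $\Lambda\to0$, although $B_z$ vanishes on a perfect conductor. The reason is that $B_z$ penetrates a distance $\Lambda$ from each edge with an amplitude proportional to $\Lambda^{-1/2}$. In contrast, the term $\alpha/\Lambda$ removed by the rotation grows logarithmically\cite{clem} as $\Lambda\to0$. Widening the strips and rotating the field therefore reinforce each other.

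We apply this to a coplanar stripline, made of two strips $a<|x|<b$ with opposite currents and of total width $W=2b$. With $k=a/b$, $k'=\sqrt{1-k^2}$ and $\mathsf K$ the complete elliptic integral of the first kind,
\begin{equation}
\lim_{\Lambda\to0}\eta_\perp=\frac{1}{W\,k(1-k)\,\mathsf K(k)\,\mathsf K(k')}.
\label{eq:cps}
\end{equation}
We choose $k=1/2$, for which the limit is $1.10/W$. At finite $\Lambda$, this geometry satisfies
\begin{equation}
\eta_\perp\le\frac{1.48}{W}\qquad\text{whenever }W\ge300\,\Lambda .
\label{eq:main}
\end{equation}

\begin{table*}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Geometry & Direction of $\bm B_0$ & $1/\eta_{\rm sc}$ & Gain & $Q_{\rm s}$ at line center\\ \hline
Two $10\um$ ribbons, up to 1 mm apart & along the current & $\le22.44\um$ & 1 & $2\times10^5$ (input)\\
Stripline, $W=1$ mm & across the current & $\ge675\um$ & $\ge30$ & $\ge6\times10^6$\\
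Same, slotted into $9.8\um$ wires & across the current & $\ge323\um$ & $\ge14$ & $\ge2.8\times10^6$\\
Any strips at least $6\um$ wide within 1 mm & any in-plane & $\le7.95$ mm & & \\ \hline
\end{tabular}
\caption{Bounds for straight lines in the London--Pearl model with $\Lambda=3\um$. The last column assigns to the ribbon pair the value quoted for the NbTiN line in Ref.~\onlinecite{bahr}, and scales it at equal frequency and spin density.}
\label{tab:bounds}
\end{table*}

Table~\ref{tab:bounds} compares this stripline with a reference modeled on the microwire resonators of Ref.~\onlinecite{bahr}: two $10\um$ ribbons with opposite currents, aligned with the field. We take $\Lambda=3\um$, which corresponds to their thickness $d=50$~nm and to an assumed $\lambda\approx270$~nm. For $W=1$~mm, the absorption falls by a factor of at least 30. This holds for every ribbon spacing up to 1~mm, so the gain does not come from allowing the stripline a larger footprint.

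Wide strips admit vortices at smaller perpendicular fields than narrow ones\cite{stan}. We therefore also treat a slotted version, in which each $250\um$ strip is cut by 200-nm slots into 25 wires connected in parallel. No wire is then wider than the reference ribbons. The slots add 96 edges, but the fields of facing edges largely cancel, and we obtain
\begin{equation}
\eta_\perp^{\rm slot}\le\frac{3.09}{W}\qquad(W=1~\mathrm{mm},\ \Lambda=3\um),
\label{eq:slot}
\end{equation}
a gain of at least 14.

We now ask how much a better pattern could achieve. Take any parallel strips contained in a width $W$, with arbitrary gaps and arbitrary currents summing to zero. Suppose each strip is at least $2t$ wide, for some $t\le\min(\Lambda,W/100)$. For every in-plane field direction,
\begin{equation}
\eta_{\rm sc}\ge\frac{\pi^2}{4\,[\ln(W/t)+2]^2\,(\Lambda+W/\pi)} .
\label{eq:floor}
\end{equation}
The line can thus never be canceled in such a pattern, and the scaling of Eq.~(\ref{eq:main}) is optimal up to a squared logarithm. With the parameters of Table~\ref{tab:bounds}, no pattern improves on the solid stripline by more than a factor of 12.

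The stripline remains coupled to an ESR sample. For a sample filling one half-space, the filling factor of a straight line is $(1-\alpha)(1+\cos^2\theta)/4$. It exceeds $0.24$ for the solid stripline and is below $0.5$ for the ribbons. The ratio of the sample signal to the $g=1.85$ background hence improves at least 14-fold. This applies to samples whose thickness is of order $W$ or more. The coupling to an individual nearby spin decreases, so the design is not intended for single-spin detection.

The bounds are exact statements about the model, and three points condition their use in a device. (1) They rely on the location of the spins proposed in Ref.~\onlinecite{bahr}. If the spins fill the film thickness uniformly, $c$ becomes $c/3$ in Eq.~(\ref{eq:sum}) and the guaranteed gains are divided by three. Bahr and coworkers also mention that the absorption is independent of the in-plane field direction. This is expected for a round loop, where $c=1/2$. If it also held for the line area of a straight ribbon, Eq.~(\ref{eq:sum}) would point to the free sapphire instead, and most of the gain would be lost. (2) The model omits the ends of the resonator, about 8~mm long for a half-wave mode at 8~GHz, and the sidewalls of the film. Cutting off the edge singularity at a distance of order $d$ suggests a relative sidewall correction $(d/2\pi\Lambda)[\ln(\Lambda/d)+2]^2\approx0.1$. This is an estimate and not a bound. (3) $Q_{\rm s}$ is only one contribution to the quality factor. Dielectric, vortex and packaging losses add to it, and a wider line needs a larger or superconducting enclosure. The wire bonds of Ref.~\onlinecite{bahr} contribute a limit of $3\times10^5$, which its authors expect to raise above $2\times10^6$.

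In summary, the last absorption line of hard-mask NbTiN resonators is predicted to fall below this projected wire-bond loss through a change of layout and field direction alone. Any reduction of the spin density, for instance by a capping layer, would multiply the gain. A first test would be to rotate the field around an existing straight resonator, which would both locate the spins and measure $\nu$.

\section*{Data Availability Statement}
No data were generated in this study.

\section{Appendixes}

\subsection{Spin losses and sum rule}

A spin $1/2$ of gyromagnetic ratio $\gamma$ couples to the mode with strength $\gamma\,\delta B_\perp/2$. Here $\delta B_\perp$ is the transverse field of the vacuum current $\delta I$, and $L\,\delta I^2=\hbar\omega_{\rm r}/2$. Let $\sigma$ be the areal density of spins, $P$ their polarization and $\varrho$ their normalized frequency distribution. The golden rule gives a decay rate $2\pi P\varrho(\omega_{\rm r})\,\sigma\int_\Sigma(\gamma\,\delta B_\perp/2)^2d\Sigma$. This is Eq.~(\ref{eq:eta}) with $\mathcal S=(\pi/4)\mu_0\hbar\gamma^2\sigma P\varrho(\omega_{\rm r})$.

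A Fourier component $\hat{\bm K}(\bm q)$ of the current creates a tangential field $\pm(\mu_0/2)\hat{\bm K}\times\bm e_z\,e^{-|\bm q||z|}$ on the two sides of the film. Its normal field has modulus $(\mu_0/2)|\bm q\times\hat{\bm K}|\,e^{-|\bm q||z|}/|\bm q|$. Since $\bm q\cdot\hat{\bm K}=0$, the two moduli are equal. By Parseval's theorem, the tangential and normal fields have equal square integrals on every plane parallel to the film. At $z=0^\pm$ both integrals equal
\begin{equation}
\frac{\mu_0^2}{4}\int|\bm K|^2=\mu_0LI^2\,\frac{\alpha}{2\Lambda},
\end{equation}
because $\alpha LI^2=(\mu_0\Lambda/2)\int|\bm K|^2$. At $z=0^\pm$ the tangential field vanishes off the metal, and a fraction $c$ of its square integral is transverse to $\bm B_0$. The normal field is entirely transverse. Counting two faces of metal and one of free substrate gives Eq.~(\ref{eq:sum}). The two metal faces contribute equally, so the way the spins are shared between them is irrelevant.

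The same equality on each plane gives the factor $1+\cos^2\theta$ for bulk spins, and the filling factor. Inside the film the tangential field is linear in $z$, which gives the factor $1/3$ for spins filling the thickness.

\subsection{Straight lines}

The current $K(x)$ flows along $y$ on a finite union $M$ of intervals $M_i$, with $\int_{M_i}K=I_i$ and $\sum_i I_i=0$. We define
\begin{equation}
\begin{split}
VK(x)&=-\frac1\pi\int K(x')\ln|x-x'|\,dx',\\
h(x)&=HK(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{K(x')}{x-x'}\,dx'.
\end{split}
\end{equation}
The operator $V$ multiplies Fourier components by $1/|q|$, and the Hilbert transform $H$ preserves the $L^2$ norm $\|\cdot\|$. We write $\|\cdot\|_M$ for the norm on $M$. Per unit length, $LI^2=\mu_0\En/2$, where
\begin{equation}
\En[K]=\Lambda\|K\|^2+\langle K,VK\rangle .
\end{equation}
The physical current minimizes $\En$ at fixed $I_i$. Hence $\Lambda K+VK$ is a constant $A_i$ on $M_i$, and
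\begin{equation}
\Lambda K'=h\ \text{ on }M,\qquad
\frac\alpha\Lambda=\frac{\|K\|^2}{\En},\qquad
\eta_\perp=\frac{\|h\|_M^2}{\En}.
\label{eq:london}
\end{equation}
In particular $K'$ is square integrable on each strip, and $K$ has a finite value $K_e$ at each edge $x_e$.

Let $\zeta=x+iz$ and let $\varphi=2B_z/\mu_0$ be the harmonic extension of $-h$ to $z>0$. It tends to zero at infinity, and on $z=0$ it satisfies
\begin{equation}
\partial_z\varphi=\varphi/\Lambda\ \text{ on }M,\qquad
\partial_z\varphi=0\ \text{ off }M .
\label{eq:robin}
\end{equation}
Indeed, $\varphi$ is the logarithmic potential of the distributional derivative of $K$. Let $s_e=+1$ at left edges and $-1$ at right edges. Near an edge, $\varphi$ equals $-(s_eK_e/\pi)\ln|\zeta-x_e|$ plus a continuous function with square-integrable gradient.

We use two standard facts. First, $K+ih$ is the boundary value of a function in the Hardy space $H^2$. Its square is in $H^1$, which gives Cotlar's identity $K^2-h^2=-H(2Kh)$. Integrating it over $M$ yields
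\begin{equation}
\|K\|^2-\|h\|_M^2=2\int_MKh\,\xi,\qquad \xi=H\bm 1_M .
\label{eq:cotlar}
\end{equation}
Second, if $u$ has a compactly supported primitive $U$, the Cauchy--Schwarz inequality in Fourier space gives
\begin{equation}
\langle u,Vu\rangle\le\|u\|\,\|U\| .
\label{eq:prim}
\end{equation}

\subsection{Edge losses}

\subsubsection{A single edge}

We construct the current $j$ on the half-line $x>0$ with $\Lambda j'=Hj$ and $j(0)=1$. The method is the Wiener--Hopf factorization used in Ref.~\onlinecite{dorsey}. Our aim is the norm and the sign of $f=-Hj$. Set $\Lambda=1$ and $\hat u(q)=\int u\,e^{iqx}dx$. For $\mathrm{Im}\,q>0$, define
\begin{equation}
\ln S(q)=\frac1{2\pi i}\int_{-\infty}^{\infty}\ln\frac{|s|}{1+|s|}\,\frac{ds}{s-q}.
\end{equation}
On the real axis, $|S|^2=|q|/(1+|q|)$ and $S(-q)=\overline{S(q)}$. By the Poisson formula, $|S|^2$ stays within a factor $\sqrt2$ of $|q/(q+i)|$ in the whole upper half-plane.

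We have $\ln S\in H^2$ and $\mathrm{Re}\ln S\le0$. Thus $|S-1|\le|\ln S|$, and $S=1+\hat u$ for a real $u\in L^2(0,\infty)$. Let $j=1+\int_0^xu$ for $x>0$. Its distributional derivative has transform $S$, so that $\hat f=S/|q|$ and
\begin{equation}
\hat f+\hat u=\frac{S}{|S|^2}-1=\frac1{S(-q)}-1 .
\end{equation}
The right-hand side is analytic in the lower half-plane, where it is bounded by a constant times $1+|q|^{-1/2}$. Hence $f+u$ vanishes for $x>0$, which is the equation $j'=Hj$.

Next, $|S-1-\ln S|\le|\ln S|^2/2$. The function $S-1-\ln S$ is therefore in $H^1$, and its integral over the real axis vanishes. Using $|S-1|^2=|S|^2-1-2\,\mathrm{Re}(S-1)$, we find
\begin{equation}
\begin{split}
\int_0^\infty u^2dx&=\frac1{2\pi}\int\left(|S|^2-1-\ln|S|^2\right)dq\\
&=\frac1\pi\Big[q\ln(1+1/q)\Big]_0^\infty=\frac1\pi .
\end{split}
\end{equation}

For the sign we rotate the contour, as is usual for such half-line problems\cite{kwasnicki}. The function $S$ continues to the fourth quadrant as $q/[(1+q)S(-q)]$, and tends to 1 at infinity. Moving the inversion integral to $q=-i\tau$ gives, for $x>0$,
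\begin{equation}
f(x)=-u(x)=\frac1\pi\int_0^\infty\frac{\tau\,e^{-\tau x}}{(1+\tau^2)\,S(i\tau)}\,d\tau .
\end{equation}
Since $S(i\tau)>0$, $f$ is positive and decreasing on the metal. Since $S(0)=0$, $j$ decreases from 1 to 0, with $j=O(x^{-1/2})$. Then $f=-Hj$ is also positive for $x<0$, and so is its harmonic extension. Restoring $\Lambda$, we have $f=-\Lambda j'$ on the metal and
\begin{equation}
\int_0^\infty\! f^2=\frac\Lambda\pi,\qquad
\int_0^\infty\! fj=\frac\Lambda2,\qquad
|\hat f|^2\le\frac{\Lambda}{|q|}.
\label{eq:half}
\end{equation}

We also need the harmonic function
\begin{equation}
J(\zeta)=1+\frac1{\pi\Lambda}\int_0^\infty j(x')\ln|1-\zeta/x'|\,dx' .
\end{equation}
It satisfies $\partial_xJ=-f/\Lambda$ and $\partial_zJ\ge0$. It thus equals $j$ on the metal and is positive everywhere. Both $f$ and $J$ obey Eq.~(\ref{eq:robin}) for the half-line.

\subsubsection{Several edges}

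We now prove Eq.~(\ref{eq:edge}), writing $C$ for universal constants. Define
\begin{equation}
\mathcal B(\varphi,\psi)=\int_{z>0}\nabla\varphi\cdot\nabla\psi+\frac1\Lambda\int_M\varphi\psi .
\end{equation}
The weak form of Eq.~(\ref{eq:robin}) is $\mathcal B(\varphi,\psi)=\sum_es_eK_e\psi(x_e)$ for smooth test functions $\psi$. Let $f_e$ be the function $f$ placed at $x_e$, reflected for right edges. Let $D_e$ be the half-disk of radius $r$ around $x_e$. These half-disks are disjoint. Let $\chi_e$ be a smooth radial cutoff supported in $D_e$ and equal to 1 within $r/2$ of the edge.

The remainder $R=\varphi-\sum_es_eK_e\chi_ef_e$ has no logarithmic singularity, so $\mathcal B(R,R)$ is finite. Since $\partial_z\chi_e=0$ on $z=0$, an integration by parts gives
\begin{equation}
\mathcal B(R,\psi)=-\sum_es_eK_e\int_{D_e}f_e\left(2\nabla\chi_e\cdot\nabla\psi+\psi\nabla^2\chi_e\right).
\end{equation}
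By density we may take $\psi=R$. Two estimates control the right-hand side. By Eq.~(\ref{eq:half}), the Fourier components of $f$ with $|q|<1/r$ sum to at most $C\sqrt{\Lambda/r}$ at each point, and the others have squared norm at most $C\Lambda r$ on the half-plane. Hence $\|f_e\|^2_{D_e}\le C\Lambda r$. Also, the Poincar\'e inequality and $r\ge\Lambda$ give
\begin{equation}
\|R\|_{D_e}^2\le Cr^2\left(\|\nabla R\|_{D_e}^2+\Lambda^{-1}\|R\|^2_{M\cap D_e}\right).
\end{equation}
With $|\nabla\chi_e|\le C/r$ and $|\nabla^2\chi_e|\le C/r^2$, we obtain
\begin{equation}
\Lambda^{-1}\|R\|_M^2\le\mathcal B(R,R)\le C\,\frac\Lambda r\sum_eK_e^2 .
\end{equation}
As $f$ is decreasing with integral $\Lambda$ on the metal, $\int_{r/2}^\infty f^2\le2\Lambda^2/r$. The triangle inequality then yields
\begin{equation}
\|h\|_M^2=\frac\Lambda\pi\sum_eK_e^2\left[1+O\!\left(\sqrt{\Lambda/r}\right)\right].
\label{eq:edgesum}
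\end{equation}

Finally, $\En$ is the maximum over functions $A$ and constants $A_i$ of the concave functional
\begin{equation}
2\sum_iA_iI_i-\int_{z>0}|\nabla A|^2-\frac1\Lambda\sum_i\int_{M_i}(A_i-A)^2,
\end{equation}
reached when $A$ is the harmonic extension of $VK$. Only the last term depends explicitly on the edges, and $A_i-A=\Lambda K$ on $M_i$. The envelope theorem gives $\partial\En/\partial n=\Lambda\sum_eK_e^2$. Dividing Eq.~(\ref{eq:edgesum}) by $\En$ proves Eq.~(\ref{eq:edge}).

\subsection{Coplanar stripline}

\subsubsection{Edge currents}

Here $K$ is odd, with $I=\int_a^bK>0$. Let $m=\int xK$. Antisymmetry of $H$ gives
\begin{equation}
\int vKh=\frac1{2\pi}\iint\frac{v(x)-v(x')}{x-x'}K(x)K(x')\,dx\,dx' .
\end{equation}
By Eq.~(\ref{eq:london}), the left-hand side is $\Lambda\int_a^bv\,(K^2)'$ for odd $v$. For $v=x(x^2-a^2)$ and for $v=x(x^2-b^2)$, the right-hand side is $m^2/2\pi$. Integrating by parts,
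\begin{equation}
\begin{split}
\Lambda b(b^2-a^2)K_b^2&=\frac{m^2}{2\pi}+\Lambda\int_a^b(3x^2-a^2)K^2,\\
\Lambda a(b^2-a^2)K_a^2&=\frac{m^2}{2\pi}+\Lambda\int_a^b(3x^2-b^2)K^2 .
\end{split}
\label{eq:moments}
\end{equation}
The function $K_*=x/\sqrt{b^2-x^2}$ on $(-b,b)$ satisfies $VK_*=x$ there, and $\langle K_*,VK_*\rangle=\pi b^2/2$. Since $m=\langle K,VK_*\rangle$,
\begin{equation}
m^2\le\frac{\pi b^2}{2}\langle K,VK\rangle=\frac{\pi b^2}2(1-\alpha)\En .
\label{eq:m}
\end{equation}

As $\Lambda\to0$, $\En$ decreases to its perfect-conductor value $\En_0$, because square-integrable currents are dense in the magnetic energy norm. Hence $\alpha\le1-\En_0/\En\to0$, and $K$ converges in that norm to $K_0=N\,\mathrm{sgn}(x)/\sqrt{(x^2-a^2)(b^2-x^2)}$, where $N$ is fixed by $I$. By Eq.~(\ref{eq:m}), $m$ converges as well. For $K_0$, one has $m=\pi N$ and $\En_0=2N^2\mathsf K(k)\mathsf K(k')/b^2$. Inserting Eq.~(\ref{eq:moments}) into Eq.~(\ref{eq:edgesum}) gives $\eta_\perp\to m^2/[\pi^2ab(b-a)\En_0]$, which is Eq.~(\ref{eq:cps}).

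From now on $b=2a$, so that $W=4a$. We use $\Lambda\int_a^bK^2=\alpha\En/2$ and $x\le2a$ in Eq.~(\ref{eq:moments}). With Eq.~(\ref{eq:m}), this gives $6a\Lambda K_b^2\le(1+9\alpha/2)\En$ and $3a\Lambda K_a^2\le(1+3\alpha)\En$. Therefore
\begin{equation}
\frac{\Lambda(K_a^2+K_b^2)}{\En}\le\frac{1+7\alpha/2}{2a}.
\label{eq:Kedge}
\end{equation}

\subsubsection{Shape of the current}

We work in the quadrant $x>0$, $z>0$. The London constant of the right strip is $A_1=\En/2I>0$. The harmonic function $A_1-VK$ obeys Eq.~(\ref{eq:robin}), and equals $A_1$ on $x=0$ and at infinity. Testing its equation against its negative part shows that this part vanishes. Thus $K\ge0$ on $(a,b)$. On $x=0$, and on the real axis off the strip,
\begin{equation}
\varphi=\frac2\pi\int_a^b\frac{x'K(x')}{x'^2-\zeta^2}\,dx' .
\label{eq:sign}
\end{equation}
So $\varphi>0$ on $x=0$ and on $(0,a)$, while $\varphi<0$ on $(b,\infty)$.

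If $K_a$ were zero, $\varphi$ would be continuous and positive at $a$. Then $K'=-\varphi/\Lambda$ would make $K$ negative nearby. Hence $K_a>0$, and likewise $K_b>0$. It follows that $\varphi\to+\infty$ at $a$ and $\varphi\to-\infty$ at $b$.

By symmetry, $\partial_x\varphi=0$ on $x=0$. The maximum principle, Hopf's lemma and Eq.~(\ref{eq:robin}) then forbid a positive maximum or a negative minimum away from the edges. Every component of $\{\varphi>0\}$ therefore reaches $a$, and every component of $\{\varphi<0\}$ reaches $b$. Suppose $\varphi(x_1)<0<\varphi(x_2)$ with $a<x_1<x_2<b$. A positive path from $x_2$ to $a$ would cross a negative path from $x_1$ to $b$, which is impossible. We conclude that $K$ decreases on some interval $(a,x_*)$ and increases on $(x_*,b)$.

\subsubsection{Comparison with a single edge}

We show that on $(a,b)$, with $\epsilon=\Lambda/2a$,
\begin{equation}
-K_bf(b-x)\le\varphi(x)\le K_a\,(f+\epsilon j)(x-a).
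\label{eq:compare}
\end{equation}
By reflection in $z$, $f(\zeta-a)$ is positive and harmonic in the plane cut along $[a,\infty)$. The variable $\omega=\sqrt{\zeta-a}$ maps this domain to the upper half-plane. There Harnack's inequality reads $|\nabla_\omega\ln f|\le1/\mathrm{Im}\,\omega$. On $x=0$ we have $|\omega|\ge\mathrm{Im}\,\omega\ge\sqrt a$, so that $|\partial_xf|\le f/2a$.

For $\kappa>K_a$, consider $F=\varphi-\kappa(f+\epsilon J)(\zeta-a)$. It is harmonic in the quadrant, tends to $-\infty$ at both edges, is negative on $(b,\infty)$, and has nonpositive upper limit at infinity. If it were positive somewhere, it would have a positive maximum on one of the three remaining parts of the boundary. On $(a,b)$ this contradicts $\partial_zF=F/\Lambda$. On $(0,a)$, $F$ reflects to a harmonic function and has no maximum. On $x=0$,
\begin{equation}
\partial_xF=\kappa\,(f/2a-\partial_xf)\ge0,
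\end{equation}
which contradicts Hopf's lemma. The origin is covered by the same reflection. So $F\le0$, and letting $\kappa\to K_a$ gives the upper bound.

For the lower bound, take $F=-\varphi-\kappa f(b-x+iz)$ with $\kappa>K_b$. It tends to $-\infty$ at both edges and to zero at infinity. It is negative on $x=0$ and on $(0,a)$ by Eq.~(\ref{eq:sign}), and obeys Eq.~(\ref{eq:robin}) on the rest of the boundary. The same argument gives $F\le0$.

Let $\beta=1+3\pi\Lambda/4a$. Equations~(\ref{eq:half}) and (\ref{eq:compare}), with $j\le1$, give
\begin{equation}
\begin{split}
\int_a^{x_*}h^2&\le K_a^2\Big(\frac\Lambda\pi+\epsilon\Lambda+\epsilon^2a\Big)=\beta\frac\Lambda\pi K_a^2,\\
\int_{x_*}^bh^2&\le\frac\Lambda\pi K_b^2 .
\end{split}
\label{eq:halves}
\end{equation}
Combining them with Eq.~(\ref{eq:Kedge}),
\begin{equation}
\eta_\perp\le\bar\eta\equiv\frac{2\beta\Lambda(K_a^2+K_b^2)}{\pi\En}\le\frac{4\beta\,(1+7\alpha/2)}{\pi W}.
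\label{eq:etabar}
\end{equation}

\subsubsection{Kinetic inductance fraction}

It remains to bound $\alpha$. Assume $W\ge300\Lambda$, that is $a\ge75\Lambda$, so that $\beta<1.0315<\pi/3$. Equation~(\ref{eq:cotlar}) reads $\|K\|^2=\|h\|_M^2+2\Lambda\int_a^b(K^2)'\xi$, with
\begin{equation}
\xi=\frac1\pi\ln\frac{(x-a)(x+b)}{(b-x)(x+a)} .
\end{equation}
On each of the intervals $(a,x_*)$ and $(x_*,b)$, let $\rho$ be the distance to the edge $e$ that it touches. There $K\le K_e$ and $\pi(K^2)'\xi\le|(K^2)'|\ln(3a/2\rho)$. Moreover $\int|(K^2)'|\le K_e^2$ by monotonicity, and $\int K'^2\le\beta K_e^2/\pi\Lambda$ by Eq.~(\ref{eq:halves}).

We split the logarithm at $\rho_0=\pi\Lambda/2\beta$ and use $\int_0^{\rho_0}\ln^2(\rho_0/\rho)\,d\rho=2\rho_0$. On each interval,
\begin{equation}
\begin{split}
\pi\int(K^2)'\xi&\le K_e^2\ln\frac{3a}{2\rho_0}+2K_e^2\sqrt{\frac{2\rho_0\beta}{\pi\Lambda}}\\
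&\le K_e^2\Big(\ln\frac a\Lambda+2\Big).
\end{split}
\end{equation}
Summing the two contributions and dividing by $\En$,
\begin{equation}
\frac\alpha\Lambda\le\bar\eta\,\Big(\ln\frac a\Lambda+3\Big).
\label{eq:alpha}
\end{equation}
The function $(\Lambda/a)[\ln(a/\Lambda)+3]$ is largest at $a=75\Lambda$ in the range considered. Equations~(\ref{eq:etabar}) and (\ref{eq:alpha}) thus give $\alpha\le0.0321\,(1+7\alpha/2)$, whence $\alpha<0.0362$. Equation~(\ref{eq:etabar}) then gives $\bar\eta<1.48/W$, which proves Eq.~(\ref{eq:main}).

\subsubsection{Slotted strips}

Cut each strip into wires of width $w$ separated by slots of width $\delta$. The wires are connected in parallel, so the new current $K_{\rm s}$ minimizes $\En$ on the slotted cross-section at the same total currents $\pm I$. For every current $\tilde K$ on the solid strips with these totals, the London equation gives $\En[\tilde K]=\En[K]+\En[\tilde K-K]$. Hence $\En[K_{\rm s}]\ge\En[K]$. For any trial current $K+u$ that vanishes in the slots, it also gives
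\begin{equation}
\Lambda\|K_{\rm s}-K\|^2\le\En[K_{\rm s}-K]\le\En[u].
\end{equation}

On the right strip, assign to each slot left of $x_*$ the wire on its left, and to each slot right of $x_*$ the wire on its right. A slot containing $x_*$ takes the wire at the end where $K$ is larger. Treat the left strip symmetrically. No wire is used twice, and $|K|$ on a slot never exceeds $|K|$ on its wire. Thus $Z\equiv\int_{\rm slots}K^2\le(\delta/w)\|K\|^2$.

Define $u$ by removing the current $i$ of each slot and spreading it uniformly on its wire. Since $\sum i^2\le\delta Z$, we have $\|u\|^2\le(1+\delta/w)Z$. The primitive $U$ is linear on each assigned wire, is at most $|i|$ in modulus on the slot, and vanishes elsewhere. So $\|U\|^2\le\delta(\delta+w/3)Z$. Equation~(\ref{eq:prim}) now gives $\|K_{\rm s}-K\|^2\le\Gamma\|K\|^2$, with
\begin{equation}
\Gamma=\frac\delta w\left[1+\frac\delta w+\frac1\Lambda\sqrt{\delta\Big(1+\frac\delta w\Big)\Big(\delta+\frac w3\Big)}\right].
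\end{equation}
Because $H$ is an isometry, $\|HK_{\rm s}\|_M\le\|h\|_M+\sqrt\Gamma\,\|K\|$. With Eq.~(\ref{eq:alpha}),
\begin{equation}
\eta_\perp^{\rm slot}\le\bar\eta\left[1+\sqrt{\Gamma\,\big(\ln(a/\Lambda)+3\big)}\right]^2 .
\end{equation}
For $a=250\um$, $\Lambda=3\um$, $\delta=0.2\um$ and $w=9.808\um$, we find $\Gamma<0.0266$ and $\ln(a/\Lambda)+3<7.423$. The squared bracket is below $2.087$, which proves Eq.~(\ref{eq:slot}).

\subsection{Lower bounds on the loss}

\subsubsection{Reference ribbons}

Consider two ribbons of width $w$ and center spacing $s>w$, with $\theta=0$. The Cauchy--Schwarz inequality gives $\|K\|^2\ge2I^2/w$. We bound $\En$ with a uniform trial current. The mean of $\ln|x-x'|$ is $\ln w-3/2$ within one ribbon, and at most $\ln s$ between the two by concavity. Thus $\En\le2I^2\{\Lambda/w+[\ln(s/w)+3/2]/\pi\}$. Since $\eta_{\rm sc}\ge\|K\|^2/\En$ by Eq.~(\ref{eq:sum}),
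\begin{equation}
\frac1{\eta_{\rm sc}}\le\Lambda+\frac w\pi\Big(\ln\frac sw+\frac32\Big).
\end{equation}
This is below $22.44\um$ for $w=10\um$, $\Lambda=3\um$ and $s\le1$~mm.

\subsubsection{Arbitrary strips}

We finally prove Eq.~(\ref{eq:floor}). For $x\in M$, let $\rho$ be the distance to the nearest edge of its strip. Then
\begin{equation}
\pi\xi(x)=\int_\rho^W\left[\bm1_M(x-s)-\bm1_M(x+s)\right]\frac{ds}s .
\end{equation}
Hence $\pi|\xi|\le\ell+\ln_+(t/\rho)$, where $\ell=\ln(W/t)$ and $\ln_+$ is the positive part of the logarithm. On the interval of length $t$ next to each edge, $\sup|K|\le\|K\|/\sqrt t+\sqrt{t/3}\,\|K'\|$, the norms being taken on that interval. These intervals are disjoint, and $t|K'|\le|h|$ because $t\le\Lambda$. It follows that
\begin{equation}
\|K\ln_+(t/\rho)\|\le\sqrt2\,\|K\|+\sqrt{2/3}\,\|h\|_M .
\end{equation}
We insert this in Eq.~(\ref{eq:cotlar}) and use $\nu=\|h\|_M^2/\|K\|^2$ to obtain
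\begin{equation}
1\le\frac2\pi(\ell+\sqrt2)\sqrt\nu+1.52\,\nu .
\end{equation}
The right-hand side increases with $\nu$. For $\ell\ge\ln100$, it is smaller than 1 at $\sqrt\nu=\pi/[2(\ell+2)]$. Therefore $\nu\ge\pi^2/[4(\ell+2)^2]$.

The primitive of $K$ vanishes outside an interval of length $W$. Wirtinger's inequality and Eq.~(\ref{eq:prim}) give $\langle K,VK\rangle\le(W/\pi)\|K\|^2$, so that $\alpha/\Lambda\ge1/(\Lambda+W/\pi)$. Since $\eta_{\rm sc}\ge\nu\alpha/\Lambda$ for every in-plane field direction, Eq.~(\ref{eq:floor}) follows.

\begin{thebibliography}{99}
\bibitem{clerk} A. A. Clerk, K. W. Lehnert, P. Bertet, J. R. Petta, and Y. Nakamura, Nat. Phys. \textbf{16}, 257 (2020).
\bibitem{wang} Z. Wang \emph{et al.}, Nature \textbf{619}, 276 (2023).
\bibitem{samkharadze} N. Samkharadze \emph{et al.}, Phys. Rev. Applied \textbf{5}, 044004 (2016).
\bibitem{kroll} J. G. Kroll \emph{et al.}, Phys. Rev. Applied \textbf{11}, 064053 (2019).
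\bibitem{borisov} K. Borisov \emph{et al.}, Appl. Phys. Lett. \textbf{117}, 120502 (2020).
\bibitem{roy} C. Roy, S. Frasca, and P. Scarlino, arXiv:2503.13321 (2025).
\bibitem{degraaf} S. E. de Graaf \emph{et al.}, Phys. Rev. Lett. \textbf{118}, 057703 (2017).
\bibitem{bahr} A. Bahr, M. Boselli, B. Huard, and A. Bienfait, ``Improving magnetic-field resilience of NbTiN planar resonators using a hard-mask fabrication technique,'' arXiv:2312.13703 (2023).
\bibitem{bialczak} R. C. Bialczak \emph{et al.}, Phys. Rev. Lett. \textbf{99}, 187006 (2007).
\bibitem{braumuller} J. Braum\"uller \emph{et al.}, Phys. Rev. Applied \textbf{13}, 054079 (2020).
\bibitem{wisby} I. S. Wisby \emph{et al.}, arXiv:1512.02270 (2015).
\bibitem{laforest} S. LaForest and R. de Sousa, Phys. Rev. B \textbf{92}, 054502 (2015); arXiv:1501.03776.
\bibitem{dorsey} A. T. Dorsey, Phys. Rev. B \textbf{51}, 15329 (1995); arXiv:cond-mat/9501110.
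\bibitem{clem} J. R. Clem, J. Appl. Phys. \textbf{113}, 013910 (2013); arXiv:1210.5929.
\bibitem{wheeler} H. A. Wheeler, Proc. IRE \textbf{30}, 412 (1942).
\bibitem{yaker} J. Yaker and N. Dirnegger, ``Surface participation of superconducting circuits from two capacitance calculations,'' arXiv:2612.38566 (2026).
\bibitem{pearl} J. Pearl, Appl. Phys. Lett. \textbf{5}, 65 (1964).
\bibitem{stan} G. Stan, S. B. Field, and J. M. Martinis, Phys. Rev. Lett. \textbf{92}, 097003 (2004).
\bibitem{kwasnicki} M. Kwa\'snicki, Studia Math. \textbf{206}, 211 (2011).
\end{thebibliography}

\end{document}
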